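\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Non-Realizable Minimal Triangulations without a Computer]
{Non-Realizable Minimal Triangulations without a Computer:\\
Partial Results using Vertex Figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schewe proved by computer that no triangulation of the orientable
surface of genus $6$ with $12$ vertices has a polyhedral embedding in
$\R^3$. We do not obtain a simpler proof of this theorem in full. We
prove two special cases by hand, without using the classification of
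these triangulations; one is the case that the convex hull is a
combinatorial icosahedron. We also give a short counting proof that,
for infinitely many genera, almost all vertex minimal triangulations
are non-realizable.
\end{abstract}

\maketitle

Can every triangulated closed orientable surface be embedded in $\R^3$
with flat triangles? Gr\"unbaum \cite[Exercise 13.2.3]{Gr} conjectured
that it can. The first counterexample, due to Bokowski and Guedes de
Oliveira \cite{BG}, has genus $6$ and $12$ vertices. Altshuler,
Bokowski and Schuchert \cite{ABS} had found that there are $59$
triangulations with these parameters, and Schewe \cite{Sch} excluded
all of them by solving one satisfiability problem for each. Both
non-realizability proofs rest on exhaustive searches through oriented
matroids. Linear conditions for realizability, based on intersection
and linking numbers, were studied by Timmreck \cite{Ti}.

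Our aim was a proof of Schewe's theorem that can be checked by hand.
\emph{We fall short of this aim}: for arbitrary positions of the
twelve vertices, his proof remains the only one we know. What we can
prove is, first, the theorem under either of two assumptions on the
convex hull and, second, an asymptotic analogue. The latter shows
without any computation that non-realizable vertex minimal
triangulations exist.

Both arguments use the fact that the link of a vertex, seen from that
vertex, has no crossings. This observation was used by Dey and
Edelsbrunner \cite{DE}. Counting complexes on a fixed point set by
means of crossings goes back to Ajtai, Chv\'atal, Newborn and
Szemer\'edi \cite{ACNS} and, in higher dimensions, to Dey and Shah
\cite{DS}. Proving non-realizability by comparison with the number of
order types is the method by which Goodman and Pollack \cite{GP} and
Kalai \cite{Ka} showed that most spheres are not polytopal. Our
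counting argument only combines these ideas.

\section{Results}

A \emph{realization} of a simplicial complex is an embedding in $\R^3$
that is affine on each simplex. All surfaces are closed, connected and
orientable.

\begin{theorem}\label{thm:twelve}
No triangulation $S$ of the surface of genus $6$ with $12$ vertices has
a realization whose convex hull $P$ satisfies one of the following
conditions:
\begin{enumerate}[a)]
\item $P$ is a simplicial polytope with $12$ vertices, and at least
$15$ of its $20$ facets are triangles of $S$;
\item $P$ is combinatorially an icosahedron.
\end{enumerate}
\end{theorem}

The proof, given in Section~\ref{sec:main}, is self-contained. For
large genus we need no assumption on the convex hull, but we lose a
small proportion of the triangulations.

\begin{theorem}\label{thm:most}
There is an infinite sequence of genera along which the proportion of
realizable triangulations, among the isomorphism classes of vertex
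minimal triangulations, tends to $0$.
\end{theorem}

\begin{theorem}\label{thm:classes}
There is a $g_0$ such that every surface of genus $g\geq g_0$ has
infinitely many non-realizable triangulations.
\end{theorem}

Schewe's computation gives Theorem~\ref{thm:classes} with $g_0=5$; our
$g_0$ is far larger. Both theorems follow from the next proposition,
which is proved in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
For $n\geq 10$, at most $10^{14n^2}$ pure $2$-dimensional simplicial
complexes on the vertex set $\{1,\dots,n\}$ are realizable.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:most} and~\ref{thm:classes}]
Grannell and Knor \cite{GK1} (see also \cite{GK2}) proved that there is
an $\alpha>0$ such that, for infinitely many $n$, the complete graph
$K_n$ has at least $n^{\alpha n^2}$ non-isomorphic triangular
embeddings in an orientable surface. The genus of this surface is
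$g=(n-3)(n-4)/12$. By Euler's formula, a triangulation of genus $g$
with $m$ vertices satisfies $(m-3)(m-4)\geq 12g$, so these embeddings
are vertex minimal. At most $10^{14n^2}$ triangulations with $n$
vertices are realizable, and $10^{14n^2}/n^{\alpha n^2}\to0$. This
proves Theorem~\ref{thm:most}.

Now fix one such $n$ with $n^\alpha>10^{14}$, let $g_0$ be the
corresponding genus, and delete one triangle from each of the
triangulations. The resulting complexes are distinct, since the deleted
triangle can be read off from the boundary. Hence one of them, say $K$,
is non-realizable. We finish with the connected sum construction of
\cite{BG,Sch}. Take any triangulated surface of genus $g-g_0$, delete a
triangle, and glue the rest to $K$ along the boundary. This gives
infinitely many triangulations of genus $g$, all containing $K$.
\end{proof}

\section{The Main Argument}\label{sec:main}

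Throughout this section, $S$ is a realized triangulation of genus $6$
with a set $V$ of $12$ vertices, and $P=\conv V$ is a simplicial
polytope with $12$ vertices. By Euler's formula $S$ has $66$ edges. So
any two vertices span an edge of $S$, and every vertex link is an
$11$-cycle. After a small perturbation, which changes neither the
embedding property nor the combinatorial type of $P$, no four vertices
are coplanar.

A facet of $P$ that is not a triangle of $S$ is called a \emph{hole}.
Let $k$ be the number of holes. A \emph{corner} is a facet together
with one of its vertices.

\subsection{Vertex Figures}

Central projection from a vertex $a$ maps the other eleven vertices to
a planar point set, the \emph{figure at $a$}. Its convex hull is a
polygon $Q_a$ whose vertices are the neighbors of $a$ in $P$. We say
that the side $bc$ of $Q_a$ \emph{belongs to} the facet $abc$. The
remaining points of the figure are its \emph{inner points}.

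Call a triangle with vertices in $V$ \emph{free} if it meets no segment
between two of the other nine vertices. All triangles of $S$ are free.
If $bc$ and $de$ cross in the figure at $a$, then $de$ meets $abc$ or
$bc$ meets $ade$. Therefore:
\begin{equation}\label{eq:free}
\text{free triangles containing $a$ project to non-crossing segments.}
\end{equation}

In particular, the link of $a$ in $S$ projects to a simple polygon
$L_a$ through all eleven points. Such a polygon visits the vertices of
$Q_a$ in their cyclic order. Let $bc$ be a side of $Q_a$. If $abc\in
S$, then $bc$ is a side of $L_a$. If $abc$ is a hole, then $L_a$ runs
from $b$ to $c$ through a non-empty sequence of inner points, which we
call the \emph{pocket} of the corner $a$ of $abc$. Each inner point
lies in exactly one pocket.

The facets of $\conv(V\setminus\{a\})$ that are visible from $a$
project to a triangulation of $Q_a$. It uses no inner points, since
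every point of $V$ is a vertex of $P$. We call its triangles the
\emph{cells} at $a$ and its diagonals the \emph{chords} at $a$. The
plane of a cell strictly separates $a$ from the remaining eight
vertices. A cell is \emph{occupied} if it contains an inner point. The
cell of the corner $a$ of a facet $abc$ is the cell at $a$ with side
$bc$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[a)]
\item If $xy$ is a chord at $a$, then $axy$ is free and $xy$ is not an
edge of $P$.
\item Every pocket lies in the cell of its corner. Thus a cell is
occupied if and only if one of its sides belongs to a hole.
\item The three vertices of an occupied cell do not span a triangle of
$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $xyz$ be a cell. The triangle $axy$ lies on one side of its
plane and meets the plane only in $xy$. A segment between two of the
other nine vertices lies on the other side and meets the plane at most
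in $z$. So $axy$ is free. Both facets of $\conv(V\setminus\{a\})$ at
$xy$ are visible from $a$, so $xy$ is not an edge of $P$.

b) By a) and \eqref{eq:free}, $L_a$ crosses no chord.

c) If the inner point $t$ lies in the cell $xyz$, then the segment $at$
meets the triangle $xyz$.
\end{proof}

\subsection{Marks}

Let $ab$ be an edge of $P$, with facets $abc$ and $abd$. Rotating a
plane about $ab$ orders the other ten vertices linearly from $c$ to
$d$. This is the angular order about $b$ in the figure at $a$, and also
the angular order about $a$ in the figure at $b$.

The third vertices of the two triangles of $S$ at $ab$ are the
\emph{apexes} of $ab$. They are the neighbors of $b$ on $L_a$. Since
$L_a$ is simple, its piece from $b$ to $c$ begins with the earlier
apex. The same holds for the piece of $L_b$ from $a$ to $c$.

\begin{definition}
A vertex $z$ is an \emph{$a$-mark} on $ab$ if $bz$ is a chord at $a$,
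and a \emph{$b$-mark} on $ab$ if $az$ is a chord at $b$. In the second
case we also say that $z$ is \emph{exposed} in the figure at $a$, by
$b$. An edge of $P$ without marks is \emph{bare}.
\end{definition}

An $a$-mark is a neighbor of $a$ in $P$ and a $b$-mark is not, so no
vertex is both. Neither $c$ nor $d$ is a mark. The $a$-marks divide the
angle of $Q_a$ at $b$ into sectors, one for each cell with vertex $b$.

\begin{lemma}\label{lem:marks}
\begin{enumerate}[a)]
\item Every mark on $ab$ lies strictly between the two apexes.
\item A $b$-mark $z$ on $ab$ is an inner point of the figure at $a$. It
lies in the cell that corresponds to its sector, and $bz$ is an
interior diagonal of $L_a$.
\item If $ab$ is bare, then the cells $bcd$ at $a$ and $acd$ at $b$ are
unoccupied, and $abc,abd\in S$. No facet has two bare edges.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $bz$ be a chord at $a$. The polygon $L_a$ has vertices on both
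sides of the chord and does not cross it. So its two paths from $b$ to
$z$ lie on opposite sides. The case of a $b$-mark is symmetric.

b) By Lemma~\ref{lem:cells}\,a), $z$ is an inner point and $abz$ is
free. Hence $bz$ crosses neither a chord nor $L_a$. By part a) it
leaves $b$ into the interior of $L_a$.

c) An inner point of the cell $bcd$ at $a$ would lie on the same side
of the plane $acd$ as $b$. This is impossible because $acd$ is a cell
at $b$. By symmetry both cells are unoccupied, and
Lemma~\ref{lem:cells}\,b) gives $abc,abd\in S$. If $ac$ were bare as
well, the unoccupied cell $bcd$ would be all of $Q_a$, which contains
inner points.
\end{proof}

Fix a facet $abc$, and write $bcx_a$, $cax_b$, $abx_c$ for the cells of
its three corners. In the order about $ab$ that starts at $c$, the
vertex $x_a$ is the first $a$-mark, or it is $d$ if there is no
$a$-mark. The same holds for $x_b$ and the $b$-marks. Thus $x_a=x_b$ if
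and only if $ab$ is bare.

We draw an \emph{arrow} $a\to b$ in the facet $abc$ if $x_b$ precedes
$x_a$ in this order. In that case $x_b$ is exposed by $b$ and lies in
the cell $bcx_a$. Each non-bare edge of a facet carries exactly one
arrow in that facet. A corner with an outgoing arrow is \emph{active};
its cell is occupied.

A facet without a bare edge has at least two active corners. If $ab$ is
bare, then the corners $a$ and $b$ of $abc$ are not active, so $c$ is.
Let $y$ be the number of bare edges, and let $A$ be the number of
active corners of the $20-k$ facets that are in $S$. Exactly $2y$ of
these facets have a bare edge, so
\begin{equation}\label{eq:active}
A\geq 2(20-k)-2y,\qquad 2y\leq 20-k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}\,a)]
Let $a$ be an active corner of a facet $abd\in S$. Its cell has a
second side on $Q_a$, which belongs to a hole. Exchanging $b$ and $d$
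if necessary, we may call this hole $abc$. Then $ab$ has no $a$-mark.
Assign the edge $ab$ to the corner. No edge of a hole is assigned
twice, because it would then be bare. Hence $A\leq3k$, and
\eqref{eq:active} gives $5k+2y\geq40$. If $k\leq4$, then
$5k+2y\leq4k+20\leq36$. If $k=5$, then $y\leq7$ and $5k+2y\leq39$. So
$k\geq6$.
\end{proof}

\subsection{Pockets}

Call a corner of a hole \emph{plain} if only one side of its cell
belongs to a hole. All inner points of that cell then lie in the pocket
of the corner.

\begin{lemma}\label{lem:pockets}
\begin{enumerate}[a)]
\item The pocket of a plain active corner has at least $3$ points.
\item If all corners of a hole are plain, then its three pockets have
together at least $9$ points. They have at least $10$ points if one of
them contains two exposed points that are not consecutive in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $abc$ be a hole, let the corner $a$ be plain, and let $a\to b$.
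Then $x_b$ lies in the pocket at $a$. Call the part of this pocket
strictly between $b$ and $x_b$ the \emph{lead} of the arrow. It is
non-empty, since $bx_b$ is a diagonal of $L_a$.

The lead contains no exposed point. Indeed, suppose that $z$ is in the
lead and is exposed by $u$. By \eqref{eq:free}, the diagonal $uz$ does
not cross $bx_b$. So it lies in the polygon formed by $b$, the lead and
$x_b$. The only vertex of $Q_a$ on this polygon is $b$, so $u=b$. But
then $z$ is a $b$-mark that precedes $x_b$, a contradiction.

Call what remains of a pocket after removing the leads its
\emph{core}. The core is a subpath that contains all exposed points of
the pocket. We claim that the core of a plain active corner has at
least two points.
\begin{itemize}
\item If $a\to b$ and $a\to c$, then the two leads are disjoint and the
core contains $x_b$ and $x_c$. These are distinct since $bc$ is not
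bare.
\item If $a\to b$ is the only arrow leaving $a$, then the core contains
$x_b$ and the neighbor of $c$ in the pocket. These are distinct because
the cell $cax_b$ at $b$ is occupied, so that $acx_b\notin S$ by
Lemma~\ref{lem:cells}\,c).
\end{itemize}
This proves a).

Now let all three corners be plain. There are three leads. If the
arrows form a cycle, we count at least $3+2+2+2=9$ points. Otherwise we
may assume $a\to c$ and $b\to c$, and we count at least $3+2+2+1=8$.

In the second case, suppose that the pocket at $c$ is a single point
$w$. Then $acw,bcw\in S$, and the leads of $a\to c$ and $b\to c$ both
begin with $w$. If both consisted of $w$ alone, then $awx_c$ and
$bwx_c$ would be in $S$, and the link of $w$ would contain the
$4$-cycle $a,c,b,x_c$. This is impossible. So either the pocket at $c$
or one of these two leads has a second point, and again we count at
least $9$.

Finally, two non-consecutive exposed points force a core with at least
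three points. The counts above used at most two points of each core, so
the total is then at least $10$.
\end{proof}

\subsection{The Icosahedron}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}\,b)]
Each $Q_v$ is now a pentagon with six inner points. Its two chords have
a common end, which we call the \emph{center} of $v$. There are three
cells: a \emph{middle cell} with one side on $Q_v$, and two
\emph{ears} with two such sides. The vertex between the two sides of an
ear is its \emph{tip}. There is an ear at $v$ with tip $u$ if and only
if $vu$ has no $v$-mark. By Lemma~\ref{lem:marks}, this ear is
unoccupied if and only if $vu$ is bare.

\smallskip
\emph{Step 1: there are eight holes, each vertex lies in two of them,
and all their corners are plain.}
Let $e_i$ be the number of ears with exactly $i$ sides belonging to
holes. Then $e_0=2y$ and $e_0+e_1+e_2=24$. The cell of an active corner
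of a facet in $S$ is an ear counted by $e_1$, so $A\leq e_1$. Now
\eqref{eq:active} gives $24-e_2\geq40-2k$, that is,
\begin{equation}\label{eq:lower}
3k\geq24+\tfrac32e_2.
\end{equation}

An occupied ear at $v$ with tip $u$ contains at least three inner
points. If one of its sides belongs to a hole and the other does not,
then $v\to u$ in that hole and Lemma~\ref{lem:pockets}\,a) applies. If
both belong to holes, then the ear contains the two apexes of $vu$ and
a $u$-mark between them.

Since there are only six inner points, at most two cells at $v$ are
occupied. Counting corners of holes, we get $3k\leq24+e_2$. Together
with \eqref{eq:lower} this forces $e_2=0$ and $k=8$, with exactly two
occupied cells at every vertex.

\smallskip
\emph{Step 2: if $a$ is the center of $v$, then $va$ has an $a$-mark,
and the middle cell at $v$ is occupied.}
The pockets of the eight holes have $12\cdot6=8\cdot9$ points in total.
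By Lemma~\ref{lem:pockets}\,b), any two exposed points of one pocket
are therefore consecutive.

Let $azt$ be the middle cell at $v$. Then $z$ and $t$ are $v$-marks on
$va$. Suppose that no $a$-mark lies between them. Then they lie in the
same cell at $a$, hence in the same pocket, and both are exposed. So
they are consecutive, and $azt\in S$. By Lemma~\ref{lem:cells}, the
cell $azt$ at $v$ is unoccupied and $vzt\in S$.

Thus $v$ and $a$ are the apexes of $zt$. They are the first two
vertices in the order about $zt$, because the plane $azt$ has only $v$
on one side. By Lemma~\ref{lem:marks}\,a), $zt$ is bare. But then its
apexes are the first and the last vertex in this order, by
Lemma~\ref{lem:marks}\,c), a contradiction.

So there is an $a$-mark between $z$ and $t$, and it lies in the middle
cell at $v$.

\smallskip
\emph{Step 3: the contradiction.}
By Steps 1 and 2, each vertex $v$ has exactly one unoccupied ear. So
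$v$ lies on a bare edge $vv'$. Let $vv'a$ and $vv'b$ be the facets at
this edge. Then $ab$ is a chord both at $v$ and at $v'$, so the centers
of $v$ and $v'$ lie in $\{a,b\}$. Say that $a$ is the center of $v$.
The side of the middle cell at $v$ that lies on $Q_v$ then belongs to
the facet $H\neq vv'b$ at the edge $vb$. By Step 2, $H$ is a hole.

The corner $a$ of $vv'a\in S$ is active, so its cell is an ear with tip
$v$ or $v'$. By Step 2 the tip is not $v$. So $v'a$ has no $a$-mark
and, by Step 2 again, $a$ is not the center of $v'$. Hence $b$ is the
center of $v'$. The same reasoning shows that the cell of the corner
$b$ of $vv'b$ is an ear with tip $v$. This ear is also the cell of the
corner $b$ of $H$.

We have shown: whenever the cell of a corner $v$ of a hole is a middle
cell, the cell of another corner of that hole is an ear with tip $v$.
An ear has only one tip, so at most one of the three corners of a hole
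has a middle cell. But there are twelve occupied middle cells and only
eight holes.
\end{proof}

\section{Counting Realizable Complexes}\label{sec:count}

We use two published bounds.
\begin{enumerate}[(i)]
\item Goodman and Pollack \cite{GP}: configurations of $n$ labeled
points in general position in $\R^d$ have at most $n^{d(d+1)n}$ order
types. The order type is the list of the orientations of all
$(d+1)$-tuples.
\item Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}: a drawing
in the plane of a graph with $N$ vertices and at least $4N$ edges has
fewer than $10^{13N}$ crossing-free subgraphs.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Any realization can be perturbed so that its vertices $p_1,\dots,p_n$
are in general position. For each $v$, project the other points and the
segments between them radially onto a sphere about $p_v$. This gives a
drawing of $K_{n-1}$ on the sphere and, by stereographic projection, in
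the plane.

The edges $ab$ and $cd$ cross in this drawing if and only if the linear
dependence among $p_a-p_v$, $p_b-p_v$, $p_c-p_v$, $p_d-p_v$ has the
signs $\pm(+,+,-,-)$. By Cramer's rule this depends only on the order
type. If the edges cross, the triangles $vab$ and $vcd$ share a segment
that starts at $p_v$. So the link of $v$ in a realized complex is a
crossing-free subgraph of the drawing.

For a fixed order type, (ii) therefore leaves at most $10^{13(n-1)}$
choices for each link. A pure $2$-dimensional complex is determined by
its vertex links. By (i), the number of realizable complexes is at most
\[
n^{12n}\cdot10^{13n(n-1)}\leq10^{14n^2}.\qedhere
\]
\end{proof}

\section{Immersions}

An \emph{immersion} is a map to $\R^3$ that is affine on each simplex
and injective on the star of each vertex. The proof of
Proposition~\ref{prop:count} uses only that the vertex links project to
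their spheres without self-intersections. Immersions have this
property, and it survives small perturbations of the vertices. Hence
Proposition~\ref{prop:count} and Theorems~\ref{thm:most}
and~\ref{thm:classes} also hold for immersions.

We make no such claim for Theorem~\ref{thm:twelve}, whose proof uses
that the triangles of $S$ are free.

\section{Conclusion}

Two cases of Schewe's theorem are not covered here. The first is that
all twelve vertices are extreme, the hull is not an icosahedron, and
there are at least six holes. The second is that some vertex lies in
the interior of the hull. The second case appears to be the harder one,
because Section~\ref{sec:main} depends on all vertex figures being
planar and on their cells having no inner points as vertices. The
counting argument does not help with either case, as it is vacuous for
$n=12$. A proof of the full theorem without a computer remains open, as
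far as we know.

\end{document}
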